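\documentclass{article}

\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{esint}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}

\newcommand{\rt}{\mathbb{R}^3}
\newcommand{\hd}{{\dot H^{1/2}}}
\newcommand{\om}{\omega}
\newcommand{\D}{\Delta}
\newcommand{\e}{\epsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tb}{\bar t}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:}\quad}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Regularity for the Navier-Stokes equations from a critical norm at a single time, beyond Type I}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of the three-dimensional Navier-Stokes equations whose vorticity is $O((T-t)^{-1})$ in $BMO$, the slowest power growth compatible with blow-up at time $T$. This condition imposes no scale-invariant bound on the velocity, and it allows Type II blow-up of Euler type. We prove that for such solutions a critical or supercritical norm at one time controls the enstrophy at all earlier times. It follows that the solution is regular at time $T$ as soon as the single function $u(T)$ belongs to $\hd$, $L^3$ or $VMO^{-1}$, and that a singularity with $u(T)\in L^{3,\infty}$ is of Type I. At a singularity the $\hd$ and $L^3$ norms grow at least like a power of a single logarithm. The proof follows fluid particles which experience little strain, and uses a parabolic frequency function in place of backward uniqueness in an exterior domain.

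\bigskip\noindent
\textbf{R\'esum\'e:}\quad Nous consid\'erons les solutions des \'equations de Navier-Stokes dont le tourbillon est $O((T-t)^{-1})$ dans $BMO$, condition qui autorise des explosions de type II. Nous montrons qu'une norme critique ou surcritique \`a un seul instant contr\^ole l'enstrophie \`a tous les instants ant\'erieurs. En particulier, la solution est r\'eguli\`ere au temps $T$ d\`es que $u(T)$ appartient \`a $\hd$, $L^3$ ou $VMO^{-1}$.
\end{abstract}

\section*{Introduction}

Much of the recent regularity theory for the Navier-Stokes equations (NSE)
\begin{equation}\label{nse}
u_t-\D u+(u\cdot\nabla)u+\nabla p=0\ ,\qquad \nabla\cdot u=0
\end{equation}
on $\rt$ concerns ``critical" spaces, whose norms are preserved by the symmetry $u\mapsto\lambda u(\lambda x,\lambda^2t)$. The standard ones are, for $3<q<\infty$,
$$\hd\hookrightarrow L^3\hookrightarrow L^{3,\infty}\hookrightarrow \dot B^{-1+3/q}_{q,\infty}\hookrightarrow BMO^{-1}\hookrightarrow\dot B^{-1}_{\infty,\infty}\ .$$
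For a divergence-free $u_0\in\hd$, let $u=NS(u_0)$ be the mild solution, $T^*$ its maximal time of existence, and $\om=\curl u$ its vorticity.

L. Escauriaza, G. Seregin and V. \v Sver\'ak \cite{ess} proved that $u$ cannot stay bounded in $L^3$ if $T^*<\infty$. C. Kenig and G. Koch \cite{kk} recovered the case of $\hd$ by concentration-compactness, and that approach was carried to $L^3$ and to the non-endpoint Besov spaces in \cite{gkp1,gkp2}. These norms in fact tend to infinity \cite{seregin,alb}. T. Tao \cite{tao} showed that the $L^3$ norm exceeds a power of $\log\log\log\frac1{T^*-t}$ along a sequence of times. T. Barker and C. Prange \cite{bp} obtained a single logarithm for solutions bounded in $L^{3,\infty}$.

In the qualitative arguments the critical bound does two jobs. Before time $T^*$, it makes the rescaled solutions compact. At time $T^*$, it forces their limits to vanish, so that backward uniqueness applies. It is natural to ask whether the second piece of information is enough: \emph{can a solution blow up if the one function $u(T^*)$ lies in $\hd$ or $L^3$?} The criteria of this kind that we know of, such as those in \cite{cwy,ab}, also assume that a critical norm of the velocity is bounded, at least along a sequence of times. They give no information when the Reynolds number of the collapsing region tends to infinity.

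We answer the question for solutions which satisfy
\begin{equation}\label{V}
\|\om(t)\|_{BMO}\le\frac{M}{T-t}\ ,
\end{equation}
where $T=T^*$ and $M$ is arbitrarily large. By the Beale-Kato-Majda criterion \cite{bkm}, in the form given in \cite{kt}, no smaller power of $(T-t)^{-1}$ is possible at a singularity. Condition (\ref{V}) holds for ``Type I" solutions, that is, when $\|u(t)\|_\infty\le C(T-t)^{-1/2}$. But it is invariant under the two-parameter scaling of the Euler equations, so it does not restrict the Reynolds number. For instance, it holds for
$$u(x,t)=(T-t)^{\gamma-1}\,U\Big(\frac{x}{(T-t)^\gamma},\,\log\frac1{T-t}\Big)$$
with any exponent $\gamma$ and any time-dependent profile $U$ of bounded curl. If $\gamma<1/2$ and $U$ does not degenerate, the blow-up is of ``Type II": every critical norm of $u$ grows like a power, and the blow-up limits solve the Euler equations. Such scenarios are studied in \cite{seregin2,civ1,civ2}. P. Constantin, M. Ignatova and V. Vicol \cite{civ2} exclude axisymmetric ones under bounds on $u$ and $\nabla^2u$ which imply a local form of (\ref{V}). They note that the case without symmetry is open.

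If $T^*<\infty$, then $u(t)$ has a limit $u(T^*)$ in the sense of distributions (Lemma \ref{profile}). With $\D_j$ denoting the Littlewood-Paley projections, our first result is the following:

\begin{thm}\label{main}
Let $u=NS(u_0)$ with $T^*<\infty$, and suppose that (\ref{V}) holds with $T=T^*$ for $t$ near $T^*$. Put $\tau=T^*-t$. There is a constant $c=c(M)>0$ such that the following hold.
\begin{itemize}
\item[(a)] $\limsup_{j\to\infty}2^{-j}\|\D_ju(T^*)\|_\infty\ge c$. In particular $u(T^*)$ belongs to none of the spaces $\hd$, $L^3$, $VMO^{-1}$, $\dot B^{-1}_{\infty,q}$ with $q<\infty$. Moreover, for all $t$ close to $T^*$,
$$\|u(t)\|_\hd^2\ge c\log\frac1\tau\qquad\textrm{and}\qquad\|u(t)\|_{L^3}^3\ge c\log\frac1\tau\ .$$
\item[(b)] If $u(T^*)\in L^{3,\infty}$, or more generally $u(T^*)\in\dot B^{-1+3/q}_{q,\infty}$ for some $q<\infty$, then the blow-up is of Type I. In that case $\|\nabla u(t)\|_{L^2}^2\simeq\tau^{-1/2}$ and $\|u(t)\|^2_\hd\simeq\log\frac1\tau$ as $t\to T^*$.
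\item[(c)] If $u(T^*)\in\dot H^\beta$ with $0\le\beta<1/2$, then $\|\nabla u(t)\|_{L^2}^2=o(\tau^{\beta-1})$ and $\|u(t)\|_{L^\infty}=o(\tau^{(\beta-2)/3})$.
\end{itemize}
\end{thm}

\noindent
Thus, under (\ref{V}), a singularity always leaves a trace of at least critical size, and a Type II singularity leaves a larger one. By (b), the $\hd$ rate in (a) is attained whenever $u(T^*)\in L^{3,\infty}$. These statements come from an estimate which runs backwards in time and does not presuppose blow-up:

\begin{thm}\label{back}
Let $u=NS(u_0)$ and $0<t_0<t_*\le T\le T^*$ with $T<\infty$. Suppose that (\ref{V}) holds for $t\in[t_0,t_*)$. Let
$$2\le q<\infty\ ,\qquad0\le\beta\le\tfrac12\ ,\qquad s=-1+\tfrac{2+2\beta}{q}\ ,$$
and put $e(t)=(T-t)^{1-\beta}\|\nabla u(t)\|_{L^2}^2$. Then, with $C=C(M,q)$,
\begin{align}
\int_{t_0}^{t_*}e(t)\,\frac{dt}{T-t}&\le C\Big(e(t_0)+\|u(t_*)\|^q_{\dot B^s_{q,q}}\Big)\ ,\label{est1}\\
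\sup_{t_0\le t<t_*}e(t)&\le C\Big(e(t_0)+\|u(t_*)\|^q_{\dot B^s_{q,\infty}}\Big)\ .\label{est2}
\end{align}
\end{thm}

\noindent
For example, $\beta=1/2$ and $q=2$ give
$$\int_{t_0}^{t_*}\frac{\|\nabla u(t)\|^2_{L^2}}{\sqrt{T-t}}\,dt\le C(M)\Big(\sqrt{T-t_0}\,\|\nabla u(t_0)\|^2_{L^2}+\|u(t_*)\|^2_\hd\Big)\ .$$

We have not been able to remove (\ref{V}), so the question above remains open for faster growth of the vorticity. Since (\ref{V}) is not an a priori consequence of an $L^3$ bound, our theorems complement those of \cite{ess,kk,tao} and do not contain them. The recently constructed singularities with a smooth force (see \cite{lr}) also lie outside our setting.

Without a critical bound there is no profile decomposition and no minimal solution to extract. The proof is instead quantitative, and has three steps:

\begin{enumerate}
\item \underline{Existence of ``quiet" particles}

At suitable times, many particles carry vorticity of size $(T-t)^{-1}$, and the region of strong strain afterwards shrinks in volume. Since the flow preserves volume, most of these particles see only an integrable amount of strain in the future, at every spatial scale.

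\item \underline{Finite order of vanishing}

In the frame of a quiet particle, the Gaussian average of $|\om|^2$ is bounded below by a power of $T-t$. The obstacle is the non-integrable strain of the singular regions elsewhere. We show that the Gaussian-weighted enstrophy always sits at a definite distance from them.

\item \underline{Rigidity}

The vorticity stays smooth near a quiet particle. If it were small there at the final time, it would vanish to high order, contrary to Step 2.
\end{enumerate}

Several of the tools are borrowed. Maximal functions along a flow were used by Crippa and De Lellis \cite{cdl}, and rescaling along trajectories for NSE is due to Vasseur \cite{vasseur} (see also \cite{vy}). The frequency function is that of Poon \cite{poon}, adapted here to a large drift. The proof of Lemma \ref{gap} follows the doubling argument of Escauriaza, Fern\'andez and Vessella \cite{efv}. Transport of vorticity under an Euler-type rate was exploited by Chae and Wolf \cite{cw} to exclude atomic concentration of energy for the Euler equations. The idea of summing contributions from many scales at one time comes from \cite{tao,bp}. The main new points are the choice of particles in Step 1 and the use of Lemma \ref{gap} to make the frequency almost monotone in Step 2.

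\section{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\rt)$, $B_r(x)$ for balls, $B_r=B_r(0)$, and $\fint$ for averages. We fix a radial function $0\le\phi\in C_0^\infty(B_1)$ of integral one and put $\phi_r=r^{-3}\phi(\cdot/r)$.

We use the standard local theory of mild solutions, for which see \cite[Section 2]{kk}. For $T<T^*$ one has $u\in C([0,T];\hd)\cap L^4(0,T;\dot H^1)$, and the last norm diverges as $T\to T^*$ if $T^*<\infty$. On compact subintervals of $(0,T^*)$, $u$ is bounded and $\nabla u$ is smooth in time with values in every $H^k$. The pressure is $p=(-\D)^{-1}(\partial_iu_j\partial_ju_i)$.

Calder\'on-Zygmund theory and the Fefferman-Stein inequality for the sharp maximal function give, for $2\le q<\infty$,
\begin{equation}\label{cz}
\begin{gathered}
\|\nabla u\|_{BMO}\le C\|\om\|_{BMO}\ ,\qquad\|\nabla^2p\|_q\le C_q\|\nabla u\|^2_{2q}\ ,\\
\|\nabla u\|_q^q\le C_q\|\om\|^{q-2}_{BMO}\|\om\|_2^2\ .
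\end{gathered}
\end{equation}
The enstrophy $Z(t):=\|\nabla u(t)\|_2^2=\|\om(t)\|_2^2$ satisfies
\begin{equation}\label{ens}
Z'\le C\|\om\|_3^3\qquad\textrm{and}\qquad Z'\le CZ^3\ .
\end{equation}
The second inequality gives Leray's bound
\begin{equation}\label{leray}
Z(t)\ge c\,(T^*-t)^{-1/2}\qquad\textrm{if }T^*<\infty\ .
\end{equation}
The first, together with (\ref{cz}) and (\ref{V}), gives $Z'\le CMZ/(T-t)$. Hence, on an interval where (\ref{V}) holds,
\begin{equation}\label{doub}
Z(t)\le C(M)Z(t')\qquad\textrm{if}\quad T-t\le T-t'\le2(T-t)\ .
\end{equation}

We will also use the interpolation inequality
\begin{equation}\label{gn}
\|f\|_{C^1(B_1)}\le C\|f\|_{L^2(B_1)}^{1/2}\|f\|^{1/2}_{C^4(B_1)}\ ,
\end{equation}
and Serrin's interior estimate \cite{serrin}, which requires no information on the pressure:

\begin{thm}[Interior Regularity]\label{serrin}
Let $v$ be a smooth solution of NSE on $Q=B_1\times[-1,0]$ with $\|v\|_{L^\infty(Q)}+\|\nabla v\|_{L^2(Q)}\le A$. Then $|\nabla^kv(0,0)|\le C(k,A)$ for every $k$.
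\end{thm}

\begin{lemma}\label{logcz}
If $v$ is smooth and divergence-free, $\om=\curl v$ and $0<\e\le d$, then
$$|\nabla v(y)|\le C\fint_{B_d(y)}|\nabla v|+C\|\om\|_{L^\infty(B_d(y))}\log\frac d\e+C\e\|\nabla\om\|_{L^\infty(B_d(y))}\ .$$
\end{lemma}

\pf{Proof} Write $-z\phi(z)=\nabla\varphi(z)$ with $\varphi\in C_0^\infty(B_1)$, so that $r\partial_r\phi_r=r^2\D\varphi_r$. Since $\D v=-\curl\om$, for $r\le d$ we get
$$|r\partial_r(\phi_r*\nabla v)(y)|\le C\min\{\|\om\|_{L^\infty(B_d(y))},\ r\|\nabla\om\|_{L^\infty(B_d(y))}\}\ .$$
Integrate against $dr/r$ over $(0,d)$. \epf

The last lemma uses the splitting argument of \cite{gip}.

\begin{lemma}\label{profile}
Let $0<t_0<T^*<\infty$. Then $\int_{t_0}^{T^*}Z\,dt<\infty$, and $u(t)$ converges in distributions to some $u(T^*)\in L^2+L^3$. For each $r>0$, $\phi_r*\om(t)\to\phi_r*\om(T^*)$ in $L^2\cap L^\infty$.
\end{lemma}

\pf{Proof} Put $a=e^{t\D}u_0$ and $w=u-a$. For $T<T^*$ we have $u\in L^8(0,T;L^4)$, so Duhamel's formula gives $w\in C([0,T];L^2)\cap L^2(0,T;\dot H^1)$. For $t\ge t_0$, $a$ is bounded in $L^3\cap L^\infty\cap\dot H^1$, and
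$$\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=\int u_ja_i\partial_jw_i\le\big(\|a\|_4^2+\|a\|_\infty\|w\|_2\big)\|\nabla w\|_2\ .$$
Hence $w\in L^\infty(t_0,T^*;L^2)\cap L^2(t_0,T^*;\dot H^1)$, and $u\otimes u$ is bounded in $L^1+L^2$. By the equation, $w$ has a weak limit in $L^2$ and $\partial_t(\phi_r*\om)$ is bounded in $L^2\cap L^\infty$. \epf

\section{Local theory}

In this section and the next, $(v,p)$ denotes a solution seen from a moving particle, with $T$ translated to $0$. We write $\om=\curl v$ and $L=\partial_t+v\cdot\nabla-\D$, so that $L\om=\om\cdot\nabla v$.

Recall the Galilean invariance of NSE. If $X(t)$ is a trajectory of $u$, then
\begin{equation}\label{gal}
v(y,t)=u(X(t)+y,t)-\dot X(t)
\end{equation}
solves NSE with pressure $p(X(t)+y,t)+\ddot X(t)\cdot y$, and $v(0,t)=0$.

\begin{definition}[Quiet Solutions]\label{quiet}
Let $K\ge1$ and $\tb\in[-1,0)$. Let $(v,p)$ be a smooth solution of NSE on $\rt\times[-2,\tb\,]$ with $v(0,t)=0$, such that $\nabla v$, $\nabla^2p$ and all their derivatives are bounded. Put
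$$\eta(t)=\sup_{R>0}\Big(\fint_{B_R}\big(|t||\nabla v|+t^2|\nabla^2p|\big)^6dy\Big)^{1/6}\ .$$
We call $v$ \emph{$K$-quiet} on $[-2,\tb\,]$ if
\begin{equation}\label{Q}
\|\nabla v(t)\|_{BMO}\le\frac K{|t|}\qquad\textrm{and}\qquad\int_{-2}^{\tb}\eta(t)^7|t|^{-5/4}\,dt\le K\ .
\end{equation}
\end{definition}

\noindent
The boundedness assumption is only qualitative; it makes $\eta$ continuous. In statements about quiet solutions, constants depend on $K$ and on indicated parameters, and never on $\tb$.

If $|\tb|\le r^2\le1$, the rescaled solution $rv(ry,r^2t)$ is $K$-quiet on $[-2,\tb/r^2]$, and its integral in (\ref{Q}) is at most $Kr^{1/2}$. We may therefore move any given time in $[-1,\tb\,]$ to $-1$.

Since $\frac1{28}-\frac1{50}>\frac1{70}$, H\"older's inequality gives
\begin{equation}\label{eta}
\int_t^{\tb}\big(\eta(t')|t'|^{-1/50}\big)^k\frac{dt'}{|t'|}\le C|t|^{k/70}\qquad\textrm{for }k=\tfrac12,1,2\ .
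\end{equation}
Morrey's inequality on the ball of radius $|y|$ gives
\begin{equation}\label{mor}
|v(y,t)|\le C\frac{\eta(t)}{|t|}|y|\ ,\qquad|\nabla p(y,t)-\nabla p(0,t)|\le C\frac{\eta(t)}{t^2}|y|\ .
\end{equation}

\subsection{Pointwise bounds}

\begin{lemma}\label{crude}
Let $v$ be $K$-quiet and put $\Lambda(y,t)=|t|^{-1}\log(e+|y|^2/|t|)$. For $t\in[-1,\tb\,]$ and $k\ge0$,
$$|\nabla^{k+1}v(y,t)|\le C_k\,\Lambda(y,t)^{1+k/2}\ .$$
\end{lemma}

\pf{Proof} By scaling it suffices to treat $t=-1$. Let $A(t)=\int\phi\,\nabla v\,dy$ for $t\in[-2,-1]$. Then $|A|\le C\eta$. The equation, integration by parts and (\ref{mor}) give $|A'|\le C(\eta+\eta^2)$. Hence $|A|\le C$ on $[-2,-1]$. By the John-Nirenberg inequality, for these times and for $r\le1$,
$$\Big(\fint_{B_r(x)}|\nabla v|^6\Big)^{1/6}\le C\log\frac{e+|x|}r\ .$$
Fix $y$, and let $X(t)$ be the trajectory of $v$ with $X(-1)=y$. By (\ref{mor}), $|X(t)|\le C|y|$ on $[-2,-1]$. Take $r=\Lambda(y,-1)^{-1/2}$. The right-hand side above is then at most $Cr^{-2}$ for $x=X(t)$. Therefore the solution
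$$\tilde v(z,t')=r\big(v(X(t)+rz,t)-\dot X(t)\big)\ ,\qquad t=-1+r^2t'\ ,$$
satisfies $\|\nabla\tilde v(t')\|_{L^6(B_1)}\le C$ for $t'\in[-1,0]$. It vanishes at $z=0$, so it is bounded by $C$ on $B_1\times[-1,0]$. Apply Theorem \ref{serrin}. \epf

\subsection{Regularity near a quiet particle}

Put $\gamma(t)=\eta(t)/|t|+|t|^{-1/2}$. By (\ref{eta}),
\begin{equation}\label{gam}
\int_t^{\tb}\gamma\,dt'\le C|t|^{1/70}\ .
\end{equation}

\begin{lemma}\label{reg}
There are $\tau_*>0$ and $r_k>0$ such that every $K$-quiet solution satisfies, for $k\ge0$ and $-\tau_*\le t\le\tb$,
$$\|\om(t)\|_{C^k(B_{r_k})}\le C_k\ ,\qquad\|v(t)\|_{C^k(B_{r_k})}\le C_k\gamma(t)\ .$$
\end{lemma}

\pf{Proof} We choose a small $\theta=\theta(K)$, and then a small $K'=K'(K,\theta)$. After a rescaling depending only on $K$ and $K'$, the integral in (\ref{Q}) is at most $K'$. It suffices to prove the estimates for this rescaled solution on $[-\theta,\tb\,]$, assuming $\tb\ge-\theta$.

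There is $t_2\in[-2\theta,-\theta]$ with $\eta(t_2)^7\le CK'$. By (\ref{gn}) and Lemma \ref{crude}, we have $|\om(\cdot,t_2)|<1$ on $\overline{B_1}$ if $K'$ is small.

\medskip\noindent
\emph{Step 1: the vorticity is bounded.} Define
\begin{align*}
\delta(y,t)&=1-|y|^2-\int_{t_2}^t\big(C_1\eta|t'|^{-1}+|t'|^{-99/100}\big)dt'\ ,\\
a(t)&=\exp\int_{t_2}^t\big(|t'|^{-1/2}+\eta|t'|^{-51/50}\big)dt'\ .
\end{align*}
By (\ref{mor}) we can fix $C_1$ so that $(\partial_t+v\cdot\nabla)\delta\le-|t|^{-99/100}$ on $B_1$. By (\ref{eta}), both integrals are at most $1/2$ if $\theta$ is small. Thus $1\le a\le2$.

We claim that $|\om|<\Psi:=a\delta^{-2}$ wherever $\delta>0$ and $t\ge t_2$. Otherwise there is a first time $t>t_2$, and a point $y$, at which $|\om|=\Psi$. At this point $L\Psi\le L|\om|\le|\nabla v|\Psi$. Since $\D\delta^{-2}\le36\delta^{-4}$, this implies
$$\frac{a'}a+\frac{2|t|^{-99/100}}\delta-\frac{36}{\delta^2}\le|\nabla v(y,t)|\ .$$
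Lemma \ref{crude} gives $\delta^{-2}\le|\om|\le C|t|^{-1}\log\frac1{|t|}$ there. So for small $\theta$ we have $36/\delta\le|t|^{-99/100}$, and hence
\begin{equation}\label{touch}
\frac{a'}a+\frac{|t|^{-99/100}}\delta\le|\nabla v(y,t)|\ .
\end{equation}
If $\delta\le|t|^{1/50}$, the left-hand side is at least $|t|^{-101/100}$, which contradicts Lemma \ref{crude} for small $\theta$. If $\delta>|t|^{1/50}$, put $d=|t|^{1/50}/8$. On $B_d(y)$ we have $|\om(\cdot,t)|\le\Psi\le8|t|^{-1/25}$. Lemma \ref{logcz} with $\e=t^2$, together with Lemma \ref{crude}, gives
$$|\nabla v(y,t)|\le C\eta|t|^{-101/100}+C|t|^{-1/25}\log\frac1{|t|}<\frac{a'}a$$
for small $\theta$. This again contradicts (\ref{touch}).

Thus $|\om|\le32$ on $B_{1/2}\times[t_2,\tb\,]$. Using Lemma \ref{logcz} once more, $|\nabla v|\le C\gamma$ on $B_{1/4}\times[t_2,\tb\,]$.

\medskip\noindent
\emph{Step 2: higher derivatives.} We show by induction on $k\ge0$ that, for suitable radii $R_k$,
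\begin{equation}\label{ind}
\sup_{[t_2,\tb\,]}\|\om\|^2_{H^k(B_{R_k})}+\int_{t_2}^{\tb}\|\om\|^2_{H^{k+1}(B_{R_k})}\,dt\le C_k\ .
\end{equation}
Let $r=R_{k-1}$, with $R_{-1}=1/4$. Take $\zeta\in C_0^\infty(B_r)$ equal to one on $B_{3r/4}$, and write
\begin{equation}\label{split}
v=v_1+v_2\ ,\qquad v_1=\curl(-\D)^{-1}(\zeta\om)\ .
\end{equation}
Then $v_1$ is bounded and $v_2$ is harmonic in $B_{3r/4}$. So $\|v_2\|_{C^j(B_{r/2})}\le C_{j,k}\gamma$ for all $j$.

On $B_{r/2}$, the derivative $W=\nabla^k\om$ satisfies
$$|LW|\le C_k\gamma|W|+C_k\sum_{j=1}^k|\nabla^{j+1}v||\nabla^{k-j}\om|\ .$$
In the sum, the terms with $v_2$ have $L^2(B_{r/2})$ norm at most $C_k\gamma$, by the induction hypothesis. By the Calder\'on-Zygmund and Gagliardo-Nirenberg inequalities, those with $v_1$ are bounded in the same space by
$$C_k\|\nabla^j(\zeta\om)\|_{2k/j}\,\|\nabla^{k-j}(\zeta\om)\|_{2k/(k-j)}\le C_k\|\zeta\om\|_\infty\|\zeta\om\|_{H^k}\ .$$

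Let $\chi_0\in C_0^\infty(B_{1/2})$ be radially nonincreasing and equal to one on $B_{1/4}$. Put $\chi=\chi_0(e^{\Gamma(t)}y/r)$, where $\Gamma(t)=C\int_{t_2}^t\gamma$ is bounded. Since $|v|\le C\gamma|y|$, we have $(\partial_t+v\cdot\nabla)\chi\le0$. The energy estimate for $Y=\|\chi W\|_2^2$ is therefore
$$Y'+\|\chi\nabla W\|_2^2\le C_k\big(\gamma+\|\om\|^2_{H^k(B_r)}\big)(1+Y)\ .$$
The coefficient is integrable, by the induction hypothesis or, for $k=0$, by Step 1. Lemma \ref{crude} bounds $Y(t_2)$. Gronwall's inequality now gives (\ref{ind}) with $R_k=cr$. The lemma follows from Sobolev embedding and (\ref{split}). \epf

\section{Main results}

Assume the hypotheses of Theorem \ref{back}, and let $I=\{t\in[t_0,t_*]:t<T\}$. We will work at times at which the enstrophy has just been growing, and after which it does not grow too fast.

\begin{definition}[Dominant Times]\label{dom}
Let $\kappa(x)=\max\{x^{-1/4},x^{-3/2}\}$. A time $t_1\in I$ is \emph{dominant} if
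$$Z(t)\le Z(t_1)\,\kappa\Big(\frac{T-t}{T-t_1}\Big)\qquad\textrm{for all }t\in I\ .$$
\end{definition}

\noindent
The three steps described in the introduction are the following three theorems. In the first we use translation and scaling to normalize $T$ and $t_1$.

\begin{thm}\label{thm:a}
Suppose that $T=0$ and $t_0\le-2$, and that $t_1=-1$ is dominant, with $Z(-1)>0$. There are $K,c>0$ depending only on $M$, and a set $A\subset\rt$ with $|A|\ge cZ(-1)$, such that the following holds. If $X$ is a trajectory of $u$ with $X(-1)\in A$, then the solution (\ref{gal}) is $K$-quiet on $[-2,\tb\,]$ for every $\tb\in I\cap[-1,0)$, and $|\curl v(0,-1)|\ge1/K$.
\end{thm}

\noindent
For a quiet solution, define the scale-invariant quantity
$$H(t)=|t|^{1/2}\int|\om(y,t)|^2e^{-|y|^2/4|t|}\,dy\ .$$

\begin{thm}\label{thm:b}
Let $v$ be $K$-quiet on $[-2,\tb\,]$, with $|\om(0,-1)|\ge1/K$. There are $c,m>0$ depending only on $K$ such that $H(t)\ge c|t|^m$ for $t\in[-1,\tb\,]$.
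\end{thm}

\begin{thm}\label{thm:c}
Under the hypotheses of Theorem \ref{thm:b}, there are $c,C>0$ and $\lambda\in(0,1)$ depending only on $K$, and a point $y_*\in B_C$, such that $|\phi_\lambda*\om(\tb\,)|\ge c$ on $B_\lambda(y_*)$.
\end{thm}

\noindent
The point of Theorem \ref{thm:c} is that its constants do not degenerate as $\tb\to0$. Theorems \ref{main} and \ref{back} are deduced at the end of the section.

\subsection{Preliminary lemmas}

Let $b$ be a smooth divergence-free field with acceleration $\alpha=\partial_tb+b\cdot\nabla b$. Let $w(z,t)$ be a smooth vector-valued function with
\begin{equation}\label{w}
|\partial_tw+b\cdot\nabla w-\D w|\le|\nabla b||w|\ .
\end{equation}
We assume that $b$, $w$ and their derivatives grow at most polynomially. Fix a time $t^\sharp$, and for $\tau=t^\sharp-t>0$ put
$$f=\tau^{-3/4}e^{-|z|^2/8\tau}w\ ,\qquad h=\|f\|_2^2\ ,\qquad\av g=\frac1h\int g|f|^2\,dz\ .$$
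Where $h>0$, we define
$$Q=\frac{\tau\|\nabla f\|_2^2}h+\frac{\av{|z|^2}}{16\tau}\ ,\qquad N=Q-\frac34+\frac{\av{b\cdot z}}4\ .$$
Including the last term in the ``frequency" $N$ removes from its derivative every term that is quadratic in both $b$ and $\nabla f$.

\begin{lemma}[Frequency Inequalities]\label{freq}
Where $h>0$,
\begin{align}
|\tau\partial_\tau\log h-2N|&\le2\tau\av{|\nabla b|}\ ,\label{f1}\\
-\tau\partial_\tau N&\le\frac{2\tau^2}h\int|\nabla b||\nabla f|^2+\big\langle\tau^2|\nabla b|^2+|\nabla b||z|^2+\tau|b|^2+\tau|\alpha||z|\big\rangle\ .\label{f2}
\end{align}
\end{lemma}

\pf{Proof} Set $V=\frac z{2\tau}-b$ and
$$\mathcal D=\partial_\tau+V\cdot\nabla+\frac3{4\tau}\ ,\qquad S=-\tau\D+W\ ,\qquad W=\frac{|z|^2}{16\tau}-\frac34+\frac{b\cdot z}4\ .$$
Conjugating (\ref{w}) by the weight gives $\tau\mathcal Df=Sf+g$ with $|g|\le\tau|\nabla b||f|$. Also $Nh=(Sf,f)$, where $(\cdot,\cdot)$ is the $L^2$ inner product. Since $\nabla\cdot V=3/(2\tau)$, the operator $\mathcal D-\partial_\tau$ is skew-symmetric. Hence $\tau\partial_\tau h=2(Sf+g,f)$, which gives (\ref{f1}).

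Next, integration by parts gives $\partial_\tau(Sf,f)=2(Sf,\mathcal Df)+\mathcal C$, where
$$\mathcal C=2\tau\int\partial_ib_j\,\partial_if\cdot\partial_jf+\int(\partial_\tau W+V\cdot\nabla W)|f|^2\ .$$
Using $\partial_\tau b-b\cdot\nabla b=-\alpha$, we compute
$$\partial_\tau W+V\cdot\nabla W=\frac{z_iz_j\partial_ib_j}{8\tau}-\frac{\alpha\cdot z}4-\frac{|b|^2}4\ .$$
As $(S-N)f$ is orthogonal to $f$,
$$h\,\tau\partial_\tau N=2\|(S-N)f\|_2^2+2((S-N)f,g)+\tau\mathcal C\ge-\tfrac12\|g\|_2^2+\tau\mathcal C\ ,$$
and (\ref{f2}) follows. \epf

If $H(-1)=e^{-F}$, it is immediate that $\om(\cdot,-1)$ is very small well inside the ball of radius $2\sqrt F$. The next lemma says that it is still very small somewhat outside that ball.

\begin{lemma}[Gap Lemma]\label{gap}
There are an absolute constant $c_0\in(0,1)$ and a number $F_0=F_0(K)$ with the following property. Let $v$ be $K$-quiet, let $-1/2\le t\le\tb$, and suppose that $H(t)\le e^{-F}$ with $F\ge F_0$. Put $\rho=2\sqrt F$ and $d=c_0\rho/(\log F)^2$. Then
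$$|t||\om(y,t)|+|t|^{3/2}|\nabla\om(y,t)|\le e^{-\sqrt F}\qquad\textrm{for }|y|\le(\rho+d)\sqrt{|t|}\ .$$
\end{lemma}

\pf{Proof} Rescale so that $t=-1$. The bounds of Lemma \ref{crude} then hold on $[-2,-1]$. Throughout, $F$ is large in terms of $K$. Set
$$\ell=\log F\ ,\qquad\e=\ell^{-2}\ ,\qquad\theta=e^{-1100}\ ,\qquad c_0=\frac\theta{80}\ ,\qquad\tau_0=\theta\e\ ,\qquad D=\frac{d^2}{\tau_0}\ .$$
These choices give
\begin{equation}\label{D}
20D=\frac{\rho d}4=\frac{c_0F}{\ell^2}\ .
\end{equation}
Since $(\rho-d)^2/4\le F-\rho d/4$, the hypothesis implies
\begin{equation}\label{inner}
\int_{B_{\rho-d}}|\om(y,-1)|^2\,dy\le e^{-20D}\ .
\end{equation}

Fix $x$ with $|x|=\rho-2d$, and let $X(t)$ be the trajectory with $X(-1)=x$. By (\ref{mor}), $|X(t)|\le C\rho$. We apply Lemma \ref{freq} with $t^\sharp=-1+\tau_0$, for $\tau\in[\tau_0,\e]$, to
$$b(z,t)=v(X(t)+z,t)-\dot X(t)\ ,\qquad w(z,t)=\big(\om(X(t)+z,t),\ e^{-10D}\big)\in\mathbb R^4\ .$$
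The constant last component ensures that $h\ge e^{-20D}\ge e^{-F}$.

The acceleration of $b$ is the difference of the values of $\D v-\nabla p$ at $X+z$ and at $X$. So Lemma \ref{crude} and (\ref{mor}) give, for $|z|\le\rho$,
$$|\nabla b|\le C\ell\ ,\qquad|b|\le C\ell|z|\ ,\qquad|\alpha|\le C\eta\rho+C\ell^{3/2}\ .$$
For $|z|\ge\rho$, every integrand in (\ref{f1}), (\ref{f2}) and $\av{b\cdot z}$ is at most $C|z|^{20}e^{-|z|^2/2}$, with an extra factor $1+\eta$ in the term containing $\alpha$. Since $\rho^2/2=2F$, this region contributes at most $C$ after division by $h$, and at most $C(1+\eta)$ to that one term.

As $\ell\tau\le1/\ell$ is small, it follows that $Q\le2N+C$. We estimate the terms of (\ref{f2}) using $\av{|z|^2}\le16\tau Q$. For the acceleration we use, for any constant $a\geq0$,
$$\tau a\av{|z|}\le\tau Q+4\tau^2a^2\ .$$
The result is
\begin{equation}\label{short}
\partial_\tau N\ge-C\ell N-C\tau\eta^2F-\frac{C(1+\eta)}\tau\ ,\qquad\tau\partial_\tau\log h\ge2N-C\ .
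\end{equation}
By (\ref{Q}) and H\"older's inequality, the last two terms of the first inequality have integral over $[\tau_0,\e]$ at most $C\e^{12/7}F+C\ell^2$. By (\ref{D}), this is $o(D)$ as $F\to\infty$.

We claim that $h(\tau_0)\le e^{-10D}$. Suppose not. By (\ref{inner}), at $\tau=\tau_0$,
$$\int_{|z|\le d}|f|^2\le(\tau_0^{-3/2}+C)e^{-20D}\le\frac h2\ .$$
Hence $Q(\tau_0)\ge d^2/(32\tau_0)=D/32$, and $N(\tau_0)\ge D/64-C$. Since $\ell\e\to0$, the first inequality in (\ref{short}) gives $N\ge D/100$ on all of $[\tau_0,\e]$. The second then gives
$$\log h(\e)\ge-10D+\frac D{100}\log\frac1\theta=D\ .$$
But $h(\e)\le C\ell^2$ by Lemma \ref{crude}. This contradiction proves the claim.

The claim implies that
$$\int_{B_{5d}(x)}|\om(y,-1)|^2\,dy\le e^{25D/4-10D}\le e^{-3D}\ .$$
The shell $\rho-d\le|y|\le\rho+2d$ is covered by $C\ell^4$ such balls. Together with (\ref{inner}), this shows that $\|\om(-1)\|_{L^2(B_{\rho+2d})}\le e^{-D}$. We conclude by applying (\ref{gn}) and Lemma \ref{crude} on unit balls, since $d\ge1$ and $D\ge F^{3/4}$ for large $F$. \epf

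\subsection{Existence of quiet particles}

\pf{Proof of Theorem \ref{thm:a}} Write $Z_1=Z(-1)$. Dominance gives $Z(t)\le Z_1|t|^{-1/4}$ for $t\le-1$, so $Z'(-1)\ge Z_1/4$. By (\ref{ens}), $\|\om(-1)\|_3^3\ge c_1Z_1$ for an absolute constant $c_1>0$.

Let $A_0=\{x:|\om(x,-1)|\ge c_1/2\}$. By H\"older's inequality and (\ref{cz}),
$$\frac{c_1}2Z_1\le\int_{A_0}|\om(x,-1)|^3\,dx\le\|\om(-1)\|_6^3\,|A_0|^{1/2}\le CZ_1^{1/2}|A_0|^{1/2}\ .$$
Thus $|A_0|\ge cZ_1$.

Let $\mathcal M$ be the Hardy-Littlewood maximal operator in $x$, and put
$$\Theta=\Big(\mathcal M\big[(|t||\nabla u|+t^2|\nabla^2p|)^6\big]\Big)^{1/6}\ .$$
We use the boundedness of $\mathcal M$ on $L^{7/6}$, then (\ref{cz}) and (\ref{V}), and then dominance. For $t\in I':=I\cap[-2,0)$ this gives
$$\int\Theta(x,t)^7dx\le C\big(|t|^7\|\nabla u\|_7^7+|t|^{14}\|\nabla u\|_{14}^{14}\big)\le Ct^2Z(t)\le CZ_1|t|^{1/2}\ .$$
Let $X(a,t)$ be the flow of $u$ with $X(a,-1)=a$. It preserves Lebesgue measure, so
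$$\int_{\rt}\int_{I'}\Theta(X(a,t),t)^7|t|^{-5/4}\,dt\,da\le CZ_1\int_{-2}^0|t|^{-3/4}\,dt\le CZ_1\ .$$
By Chebyshev's inequality, for $K=K(M)$ large the inner integral is at most $K$ on a set $A\subset A_0$ with $|A|\ge|A_0|/2$. For $a\in A$, the function $\eta$ of the solution (\ref{gal}) is exactly $\Theta(X(a,t),t)$. The $BMO$ bound in (\ref{Q}) and the lower bound on the vorticity hold after increasing $K$. \epf

\subsection{Finite order of vanishing}

\pf{Proof of Theorem \ref{thm:b}} We apply Lemma \ref{freq} with $b=v$, $w=\om$ and $t^\sharp=0$, so that $\tau=|t|$ and $H=t^2h$. Lemma \ref{crude} and the hypothesis give $H(-1)\ge c$ and $N(-1)\le C$.

We use the variable $\sigma=\log\frac1{|t|}$, and work on the maximal interval starting at $\sigma=0$ on which $H>0$. Define
$$F=\log\frac1H\ ,\qquad G=e+F_++\sigma^4\ ,\qquad\ell=\log G\ ,$$
$$\mu=(\eta+\eta^{1/2})(1+\sigma)^4+e^{-\sigma}\ .$$
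By (\ref{eta}),
\begin{equation}\label{mu}
\int(\mu+\mu^2)(1+\sigma)^5\,d\sigma\le C\ .
\end{equation}
The quantities $H$, $N$ and $\eta$ are scale-invariant. So at each fixed time we may measure lengths in units of $\sqrt{|t|}$, and we do so from now on; the value of $\sigma$ is kept unchanged. The following claim says that the weighted enstrophy only sees an integrable strain.

\begin{clm}\label{clm}
At each time there is a ball $B$, centered at the origin and of radius at most $C\sqrt G$, such that
\begin{itemize}
\item[(i)] $|\nabla v|\le C\mu\ell$ and $|\D v|\le C\mu\ell^2$ on $B$;
\item[(ii)] $\int_{\rt\setminus B}(1+|y|^2)^{10}e^{-|y|^2/4}\,dy\le Ce^{-\sigma}H$.
\end{itemize}
\end{clm}

\noindent
We first finish the proof using the claim. By Lemma \ref{crude}, (\ref{mor}) and (ii), the complement of $B$ contributes at most $C(1+\eta)e^{-\sigma}\le C\mu$ to the right-hand sides of (\ref{f1}) and (\ref{f2}). Similarly $\av{|y|^2}\le CG$. Since $|v|\le C\eta|y|$, we get
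$$\av{|v|^2}\le C\eta^2G\ ,\qquad\frac{\|\nabla f\|_2^2}h\le N+1+C\eta G\ .$$
The acceleration $\alpha=\D v-\nabla p$ vanishes at $y=0$. So (\ref{mor}) and (i) give $|\alpha|\le C\eta|y|+C\mu\ell^2$ on $B$.

Insert these bounds in Lemma \ref{freq}, and use $\eta\le\mu$ and $\ell\le C\sqrt G$. We obtain
\begin{equation}\label{ode}
\frac{dF}{d\sigma}\le2+2N+C\mu\ell\ ,\qquad\frac{dN}{d\sigma}\le C(\mu+\mu^2)\,\ell\,(N_++G)\ .
\end{equation}
Let $n(\sigma)=e+\sup_{[0,\sigma]}N_+$ and $\bar G(\sigma)=\sup_{[0,\sigma]}G$. The first inequality and (\ref{mu}) give
$$\bar G\le C+\sigma^4+C\sigma n+C\log\bar G\ .$$
Hence $\bar G\le C(1+\sigma)^4n$ and $\ell\le C(1+\sigma)\log n$. The second inequality now yields
$$n(\sigma)\le C+C\int_0^\sigma(\mu+\mu^2)(1+\sigma')^5\,n\log n\ d\sigma'\ .$$
By (\ref{mu}) and Osgood's lemma, $n\le C$. Returning to (\ref{ode}), we find $F\le C(1+\sigma)$. In particular $H$ cannot vanish on $[-1,\tb\,]$, and the theorem follows. \epf

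\pf{Proof of Claim \ref{clm}} Suppose first that $\sigma\ge1$ and $F\ge F_0+\sigma^4$. With $\rho$ and $d$ as in Lemma \ref{gap}, take $B=B_{\rho+d/2}$. For $y\in B$, that lemma gives $|\om|+|\nabla\om|\le e^{-\sqrt F}$ on $B_{d/2}(y)$. Hence $|\D v(y)|\le Ce^{-\sigma}$. By Lemma \ref{logcz} with both radii equal to $d/2$, and the definition of $\eta$,
$$|\nabla v(y)|\le C\Big(\frac\rho d\Big)^{1/2}\eta+Cd\,e^{-\sqrt F}\le C\eta\log F+Ce^{-\sigma}\ .$$
This proves (i). Since $(\rho+d/2)^2/4\ge F+c_0F/(\log F)^2$, the integral in (ii) is at most $Ce^{-F-\sqrt F}\le Ce^{-\sigma}H$.

In the remaining cases take $B$ of radius $\sqrt{8G}$. The integral in (ii) is then at most $Ce^{-G}\le Ce^{-\sigma}H$. If $\sigma\le1$, then $\mu\ge1/e$, and (i) follows from Lemma \ref{crude}. If $F\le F_0+\sigma^4$, then $G\le C(1+\sigma)^4$. For $y\in B$ we have
$$\|\nabla v\|_{L^2(B_1(y))}\le C\eta G^{1/4}\ ,\qquad\|\nabla v\|_{C^4(B_1(y))}\le C\ell^3\ .$$
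So (\ref{gn}) gives $\|\nabla v\|_{C^1(B_1(y))}\le C\eta^{1/2}G\le C\mu$, which proves (i). \epf

\subsection{Rigidity}

\pf{Proof of Theorem \ref{thm:c}} It suffices to find $y_*\in B_C$ such that
\begin{equation}\label{pt}
|\om(y_*,\tb\,)|\ge c\qquad\textrm{and}\qquad|\nabla\om(\cdot,\tb\,)|\le C\ \textrm{ on }B_c(y_*)\ ,
\end{equation}
and then to take $\lambda$ small.

Let $m$ be as in Theorem \ref{thm:b}, and fix an integer $n>35m$. Let $B$ be the ball centered at the origin of radius $r_{2n+1}/2$, with $r_k$ as in Lemma \ref{reg}. Suppose for the moment that $-\tau_*\le t\le\tb$, and put
$$\e=\|\om(\tb\,)\|_{C^{2n}(B)}\ ,\qquad a_j=\sup_{t\le t'\le\tb}\|\om(t')\|_{C^j(B)}\ .$$
The vorticity equation and Lemma \ref{reg} give $\|\partial_t\om\|_{C^j(B)}\le C\gamma\|\om\|_{C^{j+2}(B)}$ for $j\le2n-2$. By (\ref{gam}),
$$a_j\le\e+C|t|^{1/70}a_{j+2}\quad(j\le2n-2)\ ,\qquad a_{2n}\le C\ .$$
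Iterating, we get $a_0\le C\e+C|t|^{n/70}$. Outside $B$ we use Lemma \ref{crude} and the Gaussian weight. With Theorem \ref{thm:b} this gives
$$c|t|^m\le H(t)\le C\e^2+C|t|^{n/35}\ .$$
Fix $\tau_1\in(0,\tau_*]$, depending only on $K$, so small that the last term is at most half of the left-hand side when $|t|=\tau_1$.

If $\tb\ge-\tau_1$, we take $t=-\tau_1$ and conclude that $\e\ge c$. Interpolating with the $C^{2n+1}$ bound of Lemma \ref{reg}, we find $\sup_B|\om(\cdot,\tb\,)|\ge c$, and (\ref{pt}) follows. If $\tb<-\tau_1$, then $H(\tb\,)\ge c\tau_1^m$, and (\ref{pt}) follows directly from Lemma \ref{crude}. \epf

Combining Theorems \ref{thm:a} and \ref{thm:c}, we find that a dominant time is recorded in the solution at time $t_*$:

\begin{lemma}\label{trace}
Under the hypotheses of Theorem \ref{back}, let $t_1$ be dominant, with $Z(t_1)>0$ and $\tau_1:=T-t_1\le(T-t_0)/2$. There are $c,\lambda>0$ depending only on $M$ such that
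$$\|\phi_{\lambda\sqrt{\tau_1}}*\om(t_*)\|_q\ge\frac c{\tau_1}\big(\tau_1^2Z(t_1)\big)^{1/q}\qquad\textrm{for }2\le q\le\infty\ .$$
\end{lemma}

\pf{Proof} The inequality is scale-invariant, so we may take $T=0$ and $t_1=-1$. Let $\tb\in I\cap[-1,0)$, and put $E=\{x:|\phi_\lambda*\om(x,\tb\,)|\ge c\}$. By Theorems \ref{thm:a} and \ref{thm:c}, we have $|E\cap B_{C+1}(x)|\ge|B_\lambda|$ for every $x$ in the set $X(A,\tb\,)$, whose measure is $|A|$. Integrating over this set gives $|E|\ge c|A|\ge cZ(-1)$. This proves the inequality at time $\tb$.

If $t_*<T$, take $\tb=t_*$. If $t_*=T$, let $\tb\to T$, using Lemma \ref{profile} when $T=T^*$. \epf

\pf{Proof of Theorem \ref{back}} Put $\psi(x)=\min\{x,1/x\}^{1/4}$, so that $\psi(x)\psi(y)\le\psi(xy)$. Fix $t\in I$ with $Z(t)>0$, and let $\tau=T-t$. The function
$$t'\longmapsto Z(t')\Big/\kappa\Big(\frac{T-t'}\tau\Big)$$
attains its maximum on $I$. Indeed, if $t_*=T$ it tends to zero as $t'\to T$, because $(T-t')Z(t')$ is bounded by (\ref{doub}) and Lemma \ref{profile}.

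Let $t_1$ be a maximum point and $\tau_1=T-t_1$. Since $\kappa(xy)\le\kappa(x)\kappa(y)$, the time $t_1$ is dominant. Also $Z(t)\le Z(t_1)/\kappa(\tau_1/\tau)$. As $0\le\beta\le1/2$, this implies
\begin{equation}\label{env}
e(t)\le e(t_1)\,\psi(\tau/\tau_1)\ .
\end{equation}

If $\tau_1>(T-t_0)/2$, then $e(t_1)\le Ce(t_0)$ by (\ref{doub}). Otherwise let $r=\lambda\sqrt{\tau_1}$. Since $q(1-s)/2-q+2=1-\beta$, Lemma \ref{trace} gives
$$e(t_1)\le C\big(r^{1-s}\|\phi_r*\om(t_*)\|_q\big)^q\ .$$
Put $b_j=2^{js}\|\D_ju(t_*)\|_q$. Since $\hat\phi$ is a Schwartz function and $-1\le s\le1/2$,
\begin{equation}\label{lp}
r^{1-s}\|\phi_r*\om(t_*)\|_q\le C\sum_j\min\{(2^jr)^{1-s},(2^jr)^{-2-s}\}\,b_j\le C\sum_j\psi(4^j\tau_1)\,b_j\ .
\end{equation}
The weights $\psi(4^j\tau_1)$ have bounded sum, so H\"older's inequality gives $e(t_1)\le C\sum_j\psi(4^j\tau_1)b_j^q$. In both cases, (\ref{env}) yields
$$e(t)\le Ce(t_0)\Big(\frac{T-t}{T-t_0}\Big)^{1/4}+C\sum_j\psi\big(4^j(T-t)\big)\,b_j^q\ .$$
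Integrating against $dt/(T-t)$ gives (\ref{est1}). Taking the supremum gives (\ref{est2}). \epf

\pf{Proof of Theorem \ref{main}} Take $T=T^*$, and $t_0$ such that (\ref{V}) holds on $[t_0,T^*)$.

(a) Let $\beta=1/2$, so that $e(t)\ge c$ by (\ref{leray}). The left-hand side of (\ref{est1}) is then at least $c\log\frac{T^*-t_0}{T^*-t_*}$. The logarithmic lower bounds follow by taking $q=2$ and $q=3$, since $\hd=\dot B^{1/2}_{2,2}$ and $L^3\hookrightarrow\dot B^0_{3,3}$.

Now take $t_*=T^*$. The inequalities $c\le e(t)\le e(t_1)\psi(\tau/\tau_1)$ and the boundedness of $\tau_1Z(t_1)$ show that $\tau_1\to0$ as $\tau\to0$. So there are dominant times arbitrarily close to $T^*$. Lemma \ref{trace} with $q=\infty$ gives
$$\limsup_{r\to0}\,r^2\|\phi_r*\om(T^*)\|_\infty\ge c(M)\ .$$
The first inequality in (\ref{lp}) also holds for $q=\infty$ and $s=-1$. There the numbers $b_j=2^{-j}\|\D_ju(T^*)\|_\infty$ are bounded for $j\le0$, because $u(T^*)\in L^2+L^3$. Letting $r\to0$ gives $\limsup_{j\to\infty}b_j\ge c(M)$. On the other hand, $b_j\to0$ as $j\to\infty$ for every element of the spaces listed in (a).

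(b) By embedding we may assume $q\ge2$. Estimate (\ref{est2}) with $\beta=1/2$ gives $Z(t)\le C\tau^{-1/2}$, which matches (\ref{leray}). Summing the bounds
$$\|\D_ju\|_\infty\le C\min\{2^{j/2}Z^{1/2},\ 2^{-j}\|\om\|_{BMO}\}$$
over $j$ gives
\begin{equation}\label{sup}
\|u(t)\|_\infty^3\le CM\,Z(t)/\tau\ .
\end{equation}
Hence $\|u(t)\|_\infty\le C\tau^{-1/2}$. Finally, the product law $\|u\otimes u\|_\hd\le CZ$ gives $\frac d{dt}\|u\|^2_\hd\le CZ^2\le C/\tau$. So $\|u(t)\|_\hd^2\le C\log\frac1\tau$ near $T^*$, which matches (a).

(c) By (\ref{est1}) with $q=2$, the integral $\int^{T^*}e(t)\,dt/\tau$ converges. By (\ref{doub}), $e(t)\to0$ as $t\to T^*$. This is the first assertion, and (\ref{sup}) gives the second. \epf

\end{document}
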